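\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sharp bounds on accretion in the noncommutative inspired
Schwarzschild geometry, with and without a horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the accretion of a test gas with adiabatic index
$1<\Gamma\le2$ in the noncommutative inspired Schwarzschild geometry, for
every value of the noncommutative parameter and every ambient temperature.
When there is a horizon, we prove that the regular steady flow exists, is
unique and has one sonic point. Its accretion rate strictly decreases with
noncommutativity, but always exceeds $(r_H/2M)^2$ times the Schwarzschild
rate. This factor is optimal and is about $0.63$ at extremality. The rapid
increase reported by Paik and Gangopadhyay therefore does not occur. When there
is no horizon, as for their tabulated parameters, we treat the full time
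dependent Euler equations, allowing shocks and assuming no symmetry. For every
admissible weak solution, the mass captured up to time $t$ is at most of order
$(\ln t)^{1/\Gamma}$. The long-time accretion rate thus drops discontinuously
to zero when the horizon disappears.
\end{abstract}

\section{Introduction}
The rate at which a gravitating body captures the gas around it is a basic
input to models of compact objects. Bondi \cite{Bondi} obtained it for steady
spherical flow, and Michel \cite{Michel} extended the calculation to a
Schwarzschild black hole. Chaverra and Sarbach \cite{CS} proved existence and
uniqueness of this flow for polytropes with $\Gamma\le5/3$ on nonextremal
metrics close enough to Schwarzschild. Stiffer polytropes on the Schwarzschild
background were treated in \cite{CMS}. Less is known when the horizon is
absent. Static atmospheres around a naked singularity were found in
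\cite{Babichev}, and accretion onto it was simulated in \cite{KK}. Spherical
infall onto a solid body, which launches an outgoing shock, was studied in
\cite{Gaite}, and settling atmospheres of black hole mimickers in \cite{FB}.
These works use static, spherical or numerical solutions. We know of no earlier
published bound on what a general time dependent flow can deposit.

Both situations arise in the geometry of Nicolini, Smailagic and Spallucci
\cite{NSS}. There a mass $M$ is smeared into a Gaussian whose width is set by
the noncommutative parameter $\vartheta$, and a horizon exists only for
$M\ge M_0\simeq1.904\sqrt\vartheta$. Paik and Gangopadhyay \cite{PG} reported
that the accretion rate grows rapidly with $\vartheta$, by a factor of more
than thirty in their tables. Kumar and Ghosh \cite{KG} reported a decrease.
Both groups found a smaller sonic radius and a larger sonic sound speed, using
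expansions for cold gas. The theorem of \cite{CS} does not decide between them,
and its hypothesis on the metric fails near extremality.

Our aim is to determine the rate over the whole range of $\vartheta$. For
$M\ge M_0$ we prove that the sign found in \cite{KG} is correct at all
temperatures, and we obtain the optimal bound on the size of the effect. For
$M<M_0$ steady flow equations cannot describe the capture of gas. There we
prove a logarithmic bound for three dimensional weak solutions of arbitrary
amplitude, which is the main new step of the paper. It is an a priori bound: it
holds for as long as a solution exists, and we do not prove global existence.

Section 2 collects the equations and section 3 constructs the transonic flow.
The accretion rate is treated in section 4, the gas at the horizon in section
5, and the horizonless geometry in section 6. Section 7 concludes.

\section{General equations for the geometry and the gas}
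In geometrized units the metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2MG(x)}{r},\qquad x=\frac{r}{2\sqrt\vartheta},
\end{equation}
where $G(x)=\frac{2}{\sqrt\pi}\gamma(3/2,x^2)
=\frac4{\sqrt\pi}\int_0^xs^2e^{-s^2}ds$. Put $q=xG'/G$. Since
$1/q=\int_0^1s^2e^{x^2(1-s^2)}ds$, the function $q$ decreases strictly from $3$
to $0$. Hence $G/x$ has a single maximum, at the point $x_0$ where $q=1$. One
has $1.51<x_0<1.52$ and $G_0=G(x_0)\simeq0.794$, and
\begin{equation}
\min f=1-M/M_0,\qquad M_0=x_0\sqrt\vartheta/G_0\simeq1.904\sqrt\vartheta .
\end{equation}
We keep $M$ fixed and write $\vartheta_0$ for the extremal value of
$\vartheta$. For $\vartheta\le\vartheta_0$ the outer horizon has $x_H\ge x_0$
and $r_H=2MG(x_H)$. A superscript $(c)$ denotes the commutative case
$\vartheta=0$, in which $G=1$ and $q=0$.

The gas is an ideal test fluid with number density $n$, pressure $p=nk_BT$,
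energy density $\rho=m_bn+p/(\Gamma-1)$ and enthalpy per particle
$h=(\rho+p)/n$. It obeys
\begin{equation}
\nabla_\mu(nu^\mu)=0,\qquad \nabla_\mu T^{\mu\nu}=0,\qquad
T^{\mu\nu}=nh\,u^\mu u^\nu+pg^{\mu\nu}. \label{euler}
\end{equation}
The ambient state $(n_\infty,h_\infty)$ lies on an adiabat $p=Kn^\Gamma$, along
which we write $n=N(h)$ and $p=P(h)$, so that $P'=N$. The sound speed $a$
satisfies
\begin{equation}
a^2=\frac{d\ln h}{d\ln n}=(\Gamma-1)\Big(1-\frac{m_b}{h}\Big),\qquad
1-a^2\ge\frac{m_b}{h}. \label{sound}
\end{equation}
The inequality uses $\Gamma\le2$, the range in which the gas is causal at all
temperatures.

For smooth steady radial inflow with $v=-u^r$, eq.~(\ref{euler}) integrates to
\cite{Michel}
\begin{equation}
r^2nv=\mu,\qquad h^2(f+v^2)=h_\infty^2,\qquad \dot M=4\pi m_b\mu .
\label{steady}
\end{equation}
We call such a flow \emph{regular} if $n$ and $v$ are positive and $C^1$ on
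$[r_H,\infty)$ and tend to $(n_\infty,0)$ at infinity.

\section{The sonic point of the noncommutative black hole}
Let $\vartheta\le\vartheta_0$. We begin with the classical choking argument for
a nozzle \cite{CF}. Eq.~(\ref{steady}) is equivalent to
\begin{equation}
j(f(r),n)=\frac{\mu^2}{r^4},\qquad
j(y,n)=n^2\Big(\frac{h_\infty^2}{h^2}-y\Big). \label{jeq}
\end{equation}
Here $\partial_nj=2n[(1-a^2)h_\infty^2/h^2-y]$, and $(1-a^2)/h^2$ decreases
strictly from $m_b^{-2}$ to $0$. For $0<y\le1$, therefore, $j$ has one
nondegenerate maximum $J(y)^2$, attained at a density $\hat n(y)$. This density
decreases with $y$, diverges as $y\to0$, and satisfies $\hat n(1)<n_\infty$.
States with $n>\hat n$ are subsonic and those with $n<\hat n$ are supersonic.
With hats denoting values at $\hat n$,
\begin{equation}
y\hat h^2=(1-\hat a^2)h_\infty^2,\qquad
\hat v^2=\frac{y\hat a^2}{1-\hat a^2}=\frac{h_\infty^2\hat a^2}{\hat h^2},
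\qquad \frac{d\ln J}{dy}=-\frac1{2\hat v^2}. \label{hat}
\end{equation}

The largest flux that the sphere of radius $r$ can transmit is
$F(r)=r^2J(f(r))$. Let a subscript $\tau$ stand for $r\,d/dr$, and put
$z=x^2$, $\beta=M/\sqrt\vartheta>1.9$ and $k=G-xG'$. Then
\begin{equation}
(\ln F)_\tau=2\Big(1-\frac{U}{\hat v^2}\Big),\qquad
U=\frac{f_\tau}{4}=\frac{\beta k}{4x}=\frac{(1-f)(1-q)}{4}. \label{U}
\end{equation}
We shall also need
\begin{equation}
\delta=\frac{k_\tau}{k}=\frac{2(z-1)q}{1-q},\qquad
\delta_\tau=-\delta(\delta+L),\qquad L=2z-5-\frac{2}{z-1},
\end{equation}
together with $U_\tau=(\delta-1)U$.

\subsection{Uniqueness of the sonic point}
At a stationary point of $F$ we have $U=\hat v^2$, and so $b\equiv U/(f+U)$
equals $\hat a^2$. Differentiating (\ref{hat}) with
$da^2=(\Gamma-1-a^2)\,d\ln h$ gives
\[
\frac{d\ln\hat v^2}{d\ln y}
=-\frac{(1-\hat a^2)(\Gamma-1-3\hat a^2)}{\hat a^2(\Gamma+1-3\hat a^2)} .
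\]
The denominator is positive because $\hat a^2<\Gamma-1\le1$. Since
$(\ln f)_\tau=4b/(1-b)$, at such a point
$(\ln(U/\hat v^2))_\tau=3+\delta-8/(\Gamma+1-3b)$. It is therefore a
nondegenerate minimum of $F$ provided that
\begin{equation}
(3+\delta)(\Gamma+1-3b)<8 . \label{crit}
\end{equation}
We show that this always holds.

Suppose first that $z\ge8$ or $\vartheta=0$. Put $w=f+U=h_\infty^2/\hat h^2$.
Eq.~(\ref{U}) gives $1-w\ge3U=3bw$, so $w\le(1+3b)^{-1}$. Eq.~(\ref{sound})
and $m_b<h_\infty$ give $b>(\Gamma-1)(1-\sqrt w)$. Hence
\[
\Gamma-1<\frac{1+3b+\sqrt{1+3b}}{3}\le\frac23+\frac{3b}{2},
\]
and (\ref{crit}) follows if $\delta\le27b/16$. This is trivial for
$\vartheta=0$. Otherwise $b>U>0.475\,k/x$, so it suffices that
$xk_\tau\le0.8\,k^2$. For $z\ge8$ the function
$xk_\tau=\frac8{\sqrt\pi}(z-1)z^2e^{-z}$ decreases and is below $0.68$, while
$k$ increases and exceeds $0.98$. The condition is met.

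Now suppose that $z\le8$. Since $\Gamma+1-3b\le3(1-b)$, it suffices that
$(3+\delta)(1-b)<8/3$, that is, $(1+3\delta)f<8U$. A black hole has
$f(x_0)\le0$, so $f\le\beta I$ with $I=\int_{x_0}^xk\,dx/x^2$. It is thus
enough to prove
\begin{equation}
I<\frac{2k}{x(1+3\delta)}\qquad(x_0^2<z\le8). \label{Iineq}
\end{equation}
Both sides vanish as $x\to x_0$. The $\tau$ derivative of the right side minus
the left side is
\[
\frac{3k\delta}{x(1+3\delta)^2}\Big(\delta-\frac1\delta+2L-\frac{10}3\Big).
\]
The function $L$ increases with $z$, and $\delta$ decreases because
$\delta+L>0$. Indeed $L\ge0$ for $z\ge3$, while for $z\le3$ one has $q>0.65$
and $\delta>4.7>-L$. On any interval we may therefore bound $L$ at the left end
and $\delta$ at the right end. The standard values $G=0.8884$, $0.9281$,
$0.9814$, $0.9989$ at $z=3$, $3.5$, $5$, $8$ give these lower bounds.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
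range of $z$&$(x_0^2,3]$&$[3,3.5]$&$[3.5,5]$&$[5,8]$\\\hline
$L$&$-2.01$&$0$&$1.2$&$4.5$\\\hline
$\delta$&$7.6$&$4.6$&$1.6$&$0.24$\\\hline
$\delta-1/\delta+2L$&$3.44$&$4.38$&$3.37$&$5.07$\\\hline
\end{tabular}
\end{center}
Each entry in the last row exceeds $10/3$. This proves (\ref{Iineq}), and hence
(\ref{crit}).

At infinity $F\to\infty$. Near the horizon, (\ref{sound}) and (\ref{hat}) give
$\hat v^2\le(h_\infty f/m_b)^{2/3}$. On the other hand $U$ is at least a
constant times $\sqrt f$ there, even at extremality, where $f$ has a double
zero. So $F$ initially decreases. As every stationary point is a strict
minimum, there is exactly one, which we call $r_s$.

\subsection{The transonic flow}
Any flow has $\mu\le F(r)$ everywhere. A regular flow is subsonic at infinity
and supersonic near $r_H$, so it has $n=\hat n$, and hence $\mu=F(r)$,
somewhere. This forces $\mu=F(r_s)$. It also forces the subsonic root of
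(\ref{jeq}) for $r>r_s$ and the supersonic root for $r<r_s$.

Conversely, these roots define a regular flow. Near $r_s$, eq.~(\ref{jeq})
reads $(n-\hat n)^2=\omega(r,n)(r-r_s)^2$ with $\omega$ smooth and positive, so
the two roots join smoothly. At infinity the subsonic root tends to $n_\infty$.
At the horizon, $j(0,n)=h_\infty^2n^2/h^2$ increases strictly to $J(0^+)^2$,
and $\mu<F(r_H^+)$. So (\ref{jeq}) has a simple root there, and the supersonic
branch extends smoothly to $r_H$.

\medskip\noindent{\bf Result 1.} {\it For $1<\Gamma\le2$, every ambient state
and $0\le\vartheta\le\vartheta_0$, there is exactly one regular flow. It has
exactly one sonic point.}\medskip

In our notation, hypothesis (M4) of \cite{CS} requires $\delta<9M/(8r+M)$
outside the horizon. It fails for $M<2.27\sqrt\vartheta$, where $x_H^2<5$ and
$\delta>1.6$ near $r_H$. That range is covered by Result 1.

\section{Mass accretion rate}
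\subsection{Dependence on the noncommutative parameter}
Label the exterior spheres by $y=f\in(0,1)$. The radius $R(y,\vartheta)$ of
such a sphere satisfies
\begin{equation}
R=\frac{2M}{1-y}\,G\Big(\frac{R}{2\sqrt\vartheta}\Big),\qquad
\frac{\partial\ln R}{\partial\ln\vartheta}=-\frac{q}{2(1-q)}. \label{R}
\end{equation}
By section 3, $\mu=R^2J$ at the sonic level $y_s$, and $y_s$ minimizes this
product. The function $J$ does not involve $\vartheta$. Hence
\begin{equation}
\frac{d\ln\dot M}{d\ln\vartheta}=-\frac{q_s}{1-q_s}<0 . \label{law}
\end{equation}

The level $y_s$ is the root of
\begin{equation}
\frac{(1-y)(1-q)}{4\hat v^2(y)}=1 . \label{sonic}
\end{equation}
By (\ref{crit}), the left side has negative $y$ derivative at the root. At
fixed $y$, raising $\vartheta$ lowers $x$ and raises $q$, so it lowers the left
side. Thus $y_s$ decreases with $\vartheta$. It follows that
$r_s=R(y_s,\vartheta)$ decreases, while $n_s=\hat n(y_s)$ and $a_s$ increase.

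Eq.~(\ref{R}) also says that $R(y,\vartheta)=G\,R(y,0)$. Evaluating this at
$y_s$ gives $\mu>G(x_s)^2\mu^{(c)}$. Evaluating it at $y_s^{(c)}$ gives
$\mu<G(r_s^{(c)}/2\sqrt\vartheta)^2\mu^{(c)}$. Moreover
$G(x_s)>G(x_H)=r_H/2M$.

To see that the factor $(r_H/2M)^2$ cannot be improved, take $\Gamma=2$, so
that $h=m_b+2Kn$, and let $n_\infty\to\infty$ at fixed $K$. We have
$\mu\le F(r_H^+)=r_H^2h_\infty/2K$, and $h_\infty/2K\sim n_\infty$. For any
$0<\epsilon<1$, the ratio $j(y,\epsilon n_\infty)/n_\infty^2$ tends to
$1-y\epsilon^2$ uniformly in $y$, so
$\liminf\mu/n_\infty\ge r_H^2\sqrt{1-\epsilon^2}$. Hence
$\mu/n_\infty\to r_H^2$, and $\mu/\mu^{(c)}\to(r_H/2M)^2$.

Finally let $\vartheta\to0$ for a fixed gas. Then $q_s$ and $1-G(x_s)$ vanish
faster than any power of $\vartheta$. The root of (\ref{sonic}) at $q=0$ is
simple, so $r_s-r_s^{(c)}$ vanishes equally fast. The upper and lower bounds
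above then have the same leading deviation from $1$, which follows from
$1-G\sim\frac2{\sqrt\pi}xe^{-x^2}$.

\medskip\noindent{\bf Result 2.} {\it On $0<\vartheta\le\vartheta_0$, the rate
$\dot M$ and the radius $r_s$ strictly decrease with $\vartheta$, and $a_s$
strictly increases. Furthermore
\begin{equation}
G_0^2\le\Big(\frac{r_H}{2M}\Big)^2<G\Big(\frac{r_s}{2\sqrt\vartheta}\Big)^2
<\frac{\dot M}{\dot M^{(c)}}<G\Big(\frac{r_s^{(c)}}{2\sqrt\vartheta}\Big)^2<1,
\label{bounds}
\end{equation}
with $G_0^2\simeq0.63$. For each $\vartheta$, the infimum of
$\dot M/\dot M^{(c)}$ over all our gases is exactly $(r_H/2M)^2$. As
$\vartheta\to0$,}
\begin{equation}
1-\frac{\dot M}{\dot M^{(c)}}\sim\frac{2r_s^{(c)}}{\sqrt{\pi\vartheta}}\,
\exp\Big[-\frac{(r_s^{(c)})^2}{4\vartheta}\Big].
\end{equation}

\subsection{Comparison with the earlier computation}
With $\kappa=(\Gamma+1)/(5-3\Gamma)$, the cold gas formula of \cite{PG} is
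\[
\frac{\dot M}{\dot M^{(c)}}=G(x_s)^2(1-\kappa q_s)^2
\Big(\frac{1-q_s}{1-\kappa q_s}\Big)^{\nu},\qquad
\nu=\frac{\Gamma+1}{\Gamma-1}.
\]
The last bracket is the ratio of the \emph{squares} of the sonic sound speeds,
whereas $n_sa_s\propto a_s^{(\Gamma+1)/(\Gamma-1)}$. The exponent should
therefore be $\nu/2$. With that exponent the terms linear in $q_s$ cancel, and
the leading effect is the factor $G^2<1$, in agreement with (\ref{bounds}).

There is a second issue. The tables of \cite{PG} use $a_\infty=10^7$ cm/s and
$4<r_s/\sqrt\vartheta\le10$. The sonic radius equation of that paper then
requires $M/\sqrt\vartheta<2\times10^{-5}$ in every row with $\vartheta>0$.
These geometries have no horizon, and section 6 applies to them.

\section{Gas behaviour at the event horizon}
At $f=0$, eq.~(\ref{steady}) gives $n_H/h_H=\mu/(r_H^2h_\infty)$ exactly. For
$\vartheta<\vartheta_0$, eq.~(\ref{R}) at $y=0$ and eq.~(\ref{law}) yield
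\[
\frac{d\ln(n_H/h_H)}{d\ln\vartheta}=\frac{q_H}{1-q_H}-\frac{q_s}{1-q_s}>0,
\]
since $x_H<x_s$. Along the adiabat, both $n/h$ and $T$ increase with $n$. The
upper bound below follows from $\mu<\mu^{(c)}$.

\medskip\noindent{\bf Result 3.} {\it The density and temperature of the gas at
the horizon strictly increase with $\vartheta$ on $(0,\vartheta_0]$, and}
\begin{equation}
1<\frac{n_H/h_H}{(n_H/h_H)^{(c)}}<\Big(\frac{2M}{r_H}\Big)^2\le G_0^{-2}
\simeq1.59 .
\end{equation}
The gas at the horizon is thus hotter, as anticipated in \cite{PG}, although
less of it is accreted.

\section{Gas behaviour in the absence of a horizon}
Now let $\vartheta>\vartheta_0$, and set $M=1$. In Cartesian coordinates the
metric is smooth on $\mathbb R\times\mathbb R^3$, with $\sqrt{-g}=1$ and
$0<\min f\le f\le1$. It carries the static atmosphere
$n_*=N(h_\infty/\sqrt f)$. A steady flow that is smooth at the centre has
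$\mu=0$. This alone does not stop an unsteady flow from piling up gas at the
Bondi rate for ever, so we turn to the initial value problem.

Shocks raise the entropy, so we no longer impose $p=Kn^\Gamma$. We call a flow
\emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(i)] It has $n,p>0$, the quantities $nu^\mu$ and $T^{\mu\nu}$ are locally
integrable, and eq.~(\ref{euler}) holds in the weak sense, including the
initial data.
\item[(ii)] It has $p\ge Kn^\Gamma$, or equivalently
$\lambda\equiv n/N(h)\le1$, almost everywhere and also initially.
\item[(iii)] Initially $h$ and $u^i$ are bounded and, for some
$\alpha\in[0,1]$,
\[
h-h_\infty f^{-\alpha/2}\in L^2(\mathbb R^3),\qquad u^i\in L^2(\mathbb R^3),
\qquad 1-\lambda\in L^1(\mathbb R^3).
\]
\end{enumerate}
Condition (ii) is the minimum entropy principle \cite{TW}: no gas has less
specific entropy than the ambient medium. It is all that we use of the second
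law. A uniform gas at rest has $\alpha=0$, and data with a hydrostatic far
field have $\alpha=1$. Neither symmetry nor smallness is assumed. Below, $C$
and $c$ are positive constants that depend only on the metric, the gas and the
initial data.

We use the relative entropy method \cite{DD}. The causality of the current
below parallels that of the information current of \cite{GAH}, and the use of
a sound wave as comparison state is familiar from low Mach number limits
\cite{Masmoudi}. The difficulty here is the long range of gravity. A uniform
gas has infinite energy relative to the static atmosphere, so we shall compare
it with an atmosphere that is built up behind an outgoing front.

\subsection{A causal relative energy current}
Let $V_\mu=\partial_\mu\psi=\bar h\bar u_\mu$ be a smooth future timelike
gradient, with $\bar u$ a unit vector. Assume that $\bar u^\mu$ is bounded and
that $\bar h$ stays in a compact subset of $(m_b,\infty)$. Put
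$\bar n=N(\bar h)$, $\bar p=P(\bar h)$ and $X^\mu=\bar u^\mu/\bar h$, and let
$\bar T^{\mu\nu}$ be the corresponding stress tensor. Define
\begin{equation}
A^\mu=-T^{\mu\nu}X_\nu-nu^\mu+\bar pX^\mu,\qquad
e=-\bar h\,\bar u_\mu A^\mu,\qquad
\mathcal R=\nabla_\mu(\bar n\bar u^\mu).
\end{equation}
Let $Y=hu$. A subscript $0$ will denote the state on the ambient adiabat with
the same $Y$. Since $p/n$ is a function of $h$ alone,
\begin{equation}
T=\lambda T_0,\qquad A=\lambda A_0+(1-\lambda)\bar pX,\qquad
e=\lambda e_0+(1-\lambda)\bar p. \label{split}
\end{equation}

\emph{Causality.} Work in an orthonormal rest frame of $\bar u$, with any
choice of first axis. Let $W=u^0$ and $\xi=W-u^1>0$, so that
$2W\ge\xi+1/\xi$. On the adiabat,
\begin{align*}
\bar h(A_0^0-A_0^1)&=n\xi(hW-\bar h)+\bar p-p
\ \ge\ \frac{n}{2h}(h^2-\bar h^2)+\bar p-p\\
&=\frac12\int_{\bar h}^{h}\Big(\frac{N(s)}{s}\Big)'(s^2-\bar h^2)\,ds\ \ge\ 0 .
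\end{align*}
The first inequality comes from minimizing over $\xi$, and the last from
$a<1$. By (\ref{split}), $A$ is future causal for every admissible state. In
particular $|A^r|\le A^t$ and $ce\le A^t\le Ce$.

\emph{Coercivity.} Put $D=nW$ and $E=nhW^2-p$, so that
$e=E-\bar hD+\bar p$. At fixed $n$ and $W$, the energy $E$ increases with $p$.
On the adiabat at fixed $D$,
\[
\frac{dE}{dW}=Dh\big[1-a^2(1-W^{-2})\big]\ge m_bD
\]
by (\ref{sound}). Integrating from $W=1$, we obtain for every admissible state
\begin{equation}
e\ge B(D,\bar n)+m_bD(W-1), \label{coer}
\end{equation}
where
\[
B(D,\bar n)=\frac{K}{\Gamma-1}
\big[D^\Gamma-\bar n^\Gamma-\Gamma\bar n^{\Gamma-1}(D-\bar n)\big]\ge0 .
\]
Consequently $e_0\ge c\min(1,|Y-V|^2)$ and $D\le C(1+e)$. The components of
$T_0$ are bounded by a constant times its energy $E_0$, so also
$|T_0|\le C(1+e_0)$.

\emph{Divergence.} Since $V$ is a gradient,
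$\bar u^\mu\nabla_\mu V_\nu=-\nabla_\nu\bar h$, and hence
$\nabla_\mu\bar T^{\mu\nu}=\mathcal RV^\nu$. Together with
$-\bar T^{\mu\nu}X_\nu+\bar pX^\mu=\bar n\bar u^\mu$ and $X\cdot V=-1$, this
gives $\nabla_\mu(\bar pX^\mu)=\bar T^{\mu\nu}\nabla_\mu X_\nu$. So
(\ref{euler}) implies, in the weak sense,
\begin{equation}
\nabla_\mu A^\mu=-(T-\bar T)^{\mu\nu}S_{\mu\nu},\qquad
S_{\mu\nu}=\nabla_{(\mu}X_{\nu)} . \label{div}
\end{equation}
We expand $T_0^{\mu\nu}=(N/h)Y^\mu Y^\nu+Pg^{\mu\nu}$ about $Y=V$. Put
$\Delta h=-\bar u\cdot(Y-V)$ and $\sigma=\bar u\cdot\nabla\bar h$. One has
\[
V^\nu\nabla_\mu X_\nu=\frac{\nabla_\mu\bar h}{\bar h},\quad
V^\mu\nabla_\mu X_\nu=-\frac{\nabla_\nu\bar h}{\bar h}
-\frac{2\sigma V_\nu}{\bar h^2},\quad
\nabla\!\cdot\!X=\frac{\nabla\!\cdot\!\bar u}{\bar h}-\frac{\sigma}{\bar h^2}.
\]
The term of $(T_0-\bar T)^{\mu\nu}S_{\mu\nu}$ linear in $Y-V$ is therefore
\[
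\Delta h\Big[\Big(\frac Nh\Big)'(\bar h)\,\sigma+\frac{2\bar n\sigma}{\bar h^2}
+\frac{\bar n\nabla\!\cdot\!\bar u}{\bar h}-\frac{\bar n\sigma}{\bar h^2}\Big]
=\frac{\Delta h}{\bar h}\,\mathcal R .
\]
For $Y$ in a fixed small neighbourhood of $V$, this term is at most
$C|\mathcal R|\sqrt{e_0}$ and the Taylor remainder is at most $C|S|e_0$.
Outside that neighbourhood, coercivity gives $|T_0-\bar T|\le Ce_0$. Finally
$T-\bar T=\lambda(T_0-\bar T)-(1-\lambda)\bar T$, and (\ref{split}) yields
\begin{equation}
|\nabla_\mu A^\mu|\le C\big(|S|\,e+|\mathcal R|\sqrt e\,\big) \label{key}
\end{equation}
for all admissible states, however large.

\subsection{The comparison flow}
Fix a smooth function $H$ with $0\le H'\le1$, such that $H(s)=0$ for $s\le1$
and $H'(s)=1$ for $s\ge2$. For a width $\ell\ge\ell_0$, with $\ell_0\ge1$ a
large constant, take
\begin{equation}
\psi=-h_\infty(t-\phi),\qquad
\phi=-\frac{(1-\alpha)\,\ell}{a_\infty r}\,
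H\Big(\frac{r-a_\infty t}{\ell}\Big).
\end{equation}
The function $\phi$ solves $\partial_t^2\phi=a_\infty^2\nabla^2\phi$ with the
flat Laplacian. It vanishes for $r\le a_\infty t+\ell$. In that region the
comparison flow is the static atmosphere and $X=\partial_t/h_\infty$ is a
Killing field, so $S=0$ and $\mathcal R=0$.

Let $\chi$ be the indicator function of the front
$\ell\le r-a_\infty t\le2\ell$. For $r\ge a_\infty t+\ell$ we have
\begin{equation}
|\partial\phi|+|g-\eta|\le\frac Cr,\qquad |\partial g|\le\frac C{r^2},\qquad
|\partial^2\phi|\le C\Big(\frac1{r^2}+\frac{\chi}{\ell r}\Big), \label{phi}
\end{equation}
where $\eta$ is the Minkowski metric. For large $\ell_0$, the assumptions of
section 6.1 thus hold uniformly in $\ell$.

The field $X$ is a smooth function of $g$ and $\partial\phi$, and it is Killing
when $\partial\phi=0$. Hence
$|S|\le C(|\partial^2\phi|+|\partial g||\partial\phi|)$.

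The current $\bar n\bar u^\mu$ is also a smooth function of $g$ and
$\partial\phi$, and we split it into three parts. The first is its value at
$\partial\phi=0$, which is static and conserved. The second is its
linearization in $\partial\phi$ at $g=\eta$, namely
$n_\infty(-\partial_t\phi/a_\infty^2,\nabla\phi)$, which is conserved by the
wave equation. The rest has the form $Q(g,\partial\phi)\,\partial\phi$, with
$Q$ smooth and $Q(\eta,0)=0$. By (\ref{phi}),
$|\mathcal R|\le C(r^{-3}+\chi\,\ell^{-1}r^{-2})$. Taking norms in space, we
find
\begin{equation}
\|S\|_{L^\infty}\le\frac{C}{\ell\,(t+\ell)},\qquad
\|\mathcal R\|_{L^2}\le\frac{C}{\sqrt\ell\,(t+\ell)} . \label{norms}
\end{equation}

It remains to estimate the initial energy. We have
$\bar h^2=h_\infty^2[(1-\partial_t\phi)^2/f-f(\partial_r\phi)^2]$. At $t=0$ and
$r\ge2\ell$ one has $\partial_t\phi=(1-\alpha)/r$ and
$\partial_r\phi=O(\ell/r^2)$. Therefore, at $t=0$,
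\[
|\bar h-h_\infty f^{-\alpha/2}|+|\bar u^i|\le
\begin{cases}C/(1+r),&r\le2\ell,\\ C\ell/r^2,&r\ge2\ell.\end{cases}
\]
For bounded states $e\le C(|Y-V|^2+1-\lambda)$. With (iii), this gives
\begin{equation}
\int_{t=0}A^t\,d^3x\le C\ell . \label{init}
\end{equation}

\subsection{The captured mass}
Let $\zeta$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,0]$
and to $0$ on $[1,\infty)$. For $t<\Lambda$ put
$\mathcal E(t)=\int\zeta(r+t-\Lambda)A^t\,d^3x$. The cutoff contributes the
term $\zeta'(A^t+A^r)$, which is nonpositive by causality. Eqs.~(\ref{key}),
(\ref{norms}), (\ref{init}) and the Cauchy--Schwarz inequality then give, for
almost every $t$,
\[
\mathcal E(t)\le C\ell+C\int_0^t\Big(\frac{\mathcal E(s)}{\ell}
+\sqrt{\frac{\mathcal E(s)}{\ell}}\,\Big)\frac{ds}{s+\ell}.
\]
Now $\sqrt{\mathcal E/\ell}\le(\mathcal E+\ell)/2\ell$, so Gr\"onwall's
inequality applies to $\mathcal E+\ell$. The constants do not depend on
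$\Lambda$, and letting $\Lambda\to\infty$ we obtain
\begin{equation}
\int e\,d^3x\le C\ell\,(1+t/\ell)^{C/\ell}. \label{gron}
\end{equation}
For almost every $t$ this holds for all integers $\ell\ge\ell_0$ at once.

Given such a $t$ and a radius $r_1$, choose the least integer
$\ell\ge\max(\ell_0,r_1,\ln(1+t))$. The last factor in (\ref{gron}) is then
bounded, and the comparison flow is static for $r\le a_\infty t+r_1$. In that
ball (\ref{coer}) applies with $\bar n=n_*$, and $nu^t=D/\sqrt f$. Since
$D^\Gamma\le C(1+B)$, H\"older's inequality bounds the number of particles in
$r\le r_1$. If $\alpha=1$, then $\phi=0$, the current $A$ is conserved, and no
logarithm arises.

\medskip\noindent{\bf Result 4.} {\it Let $\vartheta>\vartheta_0$ and
$1<\Gamma\le2$. Let $W$ be the Lorentz factor of the gas relative to static
observers, and $D=nW$. For every $r_1$ there is a constant $C_1$, depending
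only on $r_1$, the metric, the gas and the initial data, such that every
admissible flow satisfies
\begin{gather}
\int_{r\le a_\infty t+r_1}\big[B(D,n_*)+m_bD(W-1)\big]\,d^3x
\le C_1\ln(2+t),\label{relax}\\
\int_{r\le r_1}nu^t\,d^3x\le C_1\,[\ln(2+t)]^{1/\Gamma}\label{mass}
\end{gather}
for almost every $t$ in its interval of existence. For $\alpha=1$ both bounds
hold without the logarithms.}\medskip

The accretion rate through any fixed sphere, averaged over $[0,t]$, is
therefore $O(t^{-1}(\ln t)^{1/\Gamma})$. Eq.~(\ref{relax}) also describes the
flow on large scales. For a gas that is initially uniform, the integral over
the same ball at time zero is of order $t$, because $n_*-n_\infty$ falls off
like $1/r$. At time $t$ only $O(\ln t)$ of this remains, so the gas inside the
sound cone has relaxed, in this integrated sense, to the static atmosphere.

The constant $C_1$ cannot be uniform as $M\to M_0$ from below. Near its minimum
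$f$ is $1-M/M_0$ plus a quadratic term, so the static atmosphere itself holds
a number of particles of order $(1-M/M_0)^{-1/(2\Gamma-2)}$ there. The drop of
the rate at $\vartheta_0$ is a statement about the limit $t\to\infty$.

\section{Conclusions}
Noncommutativity does not enhance accretion in this geometry. As $\vartheta$
grows at fixed mass, the steady rate first falls by an exponentially small
amount. It then decreases strictly up to extremality, where it still exceeds
$G_0^2\simeq0.63$ times the Schwarzschild rate, and this constant is optimal.
Along the way the sonic sphere shrinks, and the gas becomes hotter at the sonic
point and at the horizon. Beyond extremality, no admissible flow sustains a
nonzero mean rate, whatever shocks or asymmetries it develops.

Section 6 used only that the metric is smooth, that $0<f\le1$, and that
$f=1-2M/r+O(r^{-2})$ with $f'=O(r^{-2})$. Result 4 therefore holds equally for
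other horizonless regular metrics of this form, such as Bardeen's. We have
neglected the gravity of the gas, which could create a horizon if the
atmosphere is heavy enough. We also leave open whether the logarithm in
(\ref{mass}) can be removed.

\end{document}
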